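\documentclass{amsart}
\usepackage[letterpaper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\T}{\mathsf{T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Fast-Forwarding the Periodic Toda Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cost of solving the Toda lattice on a ring of $n$ particles. For any $p\ge\log_2 n$, we show that its state at any time $t\le 2^p$ can be computed to $p$ bits by a deterministic algorithm using $n\cdot p^{O(1)}$ bit operations. No genericity is assumed of the initial data; the spectral curve may have closed gaps and exponentially narrow bands. The algorithm (i) computes spectral data for a nearby initial state; (ii) reduces the flow modulo the periods of the spectral curve; and (iii) inverts the Abel map by reading off recurrence coefficients of an explicit measure. It never evaluates a theta function.
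\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{periodic Toda lattice} is a ring of $n$ particles in which neighbors repel through an exponential potential. Their positions $(q_j(t))$, extended so that $q_{j+n}-q_j$ is a constant, satisfy $\partial_t^2q_j=e^{q_{j-1}-q_j}-e^{q_j-q_{j+1}}$. In the $n$-periodic variables $a_j=e^{(q_j-q_{j+1})/2}$ and $b_j=\partial_tq_j$, this becomes
\begin{equation}\label{toda}
\partial_ta_j=\frac{a_j}{2}(b_j-b_{j+1}),\qquad \partial_tb_j=a_{j-1}^2-a_j^2.
\end{equation}
The model goes back to Toda \cite{Toda}. Flaschka \cite{Fla} and Manakov \cite{Man} showed that it conserves the spectrum $E$ of the Jacobi operator with entries $(a_j,b_j)$, which is a union of $n$ intervals called bands. Kac--van Moerbeke \cite{KvM} and Date--Tanaka \cite{DT} then solved it. The Abel map turns \eqref{toda} into a linear flow on the Jacobian of the hyperelliptic curve branched at the endpoints of $E$, and the solution is expressed through a theta function of genus up to $n-1$.

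It is natural to ask what this exact solution is worth computationally. Integrating \eqref{toda} step by step takes at least about $nt$ operations. Since the flow is linear in the right coordinates, one may hope to \emph{fast-forward} it, that is, to jump to time $t$ at a cost polynomial in $\log t$. The most one could ask is that this jump cost about as much as reading the initial data.

The theta function formula does not give this. Algorithms for general theta functions have a cost that is at least exponential in the genus; see Deconinck--Heil--Bobenko--van Hoeij--Schmies \cite{DHB} and Elkies--Kieffer \cite{EK}. Numerical Riemann--Hilbert methods avoid theta functions. Bilman--Trogdon \cite{BiT} used them for the Toda lattice with decaying data, Bilman--Nabelek--Trogdon \cite{BNT} for large-genus solutions of the Korteweg--de Vries equation, and Ballew--Trogdon \cite{BaT} for recurrence coefficients of measures on several intervals. The latter two works solve linear systems that couple all of the bands, and do not give worst-case bounds as these bands degenerate. Arithmetic in hyperelliptic Jacobians takes few field operations \cite{Can}, but such counts do not control the precision needed over $\mathbb{R}$. We are not aware of an earlier bit complexity bound for \eqref{toda} that is polylogarithmic in $t$ and subquadratic in $n$.

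Precision is a real obstacle here. For disordered data, the eigenvectors of the Jacobi matrix are localized, and the bands typically have width $e^{-cn}$. Just resolving their $2n$ endpoints in fixed-point arithmetic takes of order $n^2$ bits.

In this paper we show that the periodic Toda lattice can nevertheless be fast-forwarded in nearly linear time, from any initial data; see Theorem \ref{main}. The algorithm has three parts.

1. \emph{Spectral transforms}: We need to pass between a finite Jacobi matrix and its spectral measure $\sum e^{g_i}\delta_{\lambda_i}$, in both directions. We store the logarithms $g_i$ of the weights, and we replace atoms that are too close by separated ones with adjusted weights. For the inverse direction, the main step is to decide which eigenvalues belong to the first $k$ sites. We do so by finding a $k$-element set $S$ such that
\begin{equation}\label{energy}
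\mathcal{E}_i=g_i+2\sum_{j\in S\setminus\{i\}}\log|\lambda_i-\lambda_j|
\end{equation}
is essentially larger on $S$ than off it. The expression \eqref{energy} is the one in the discrete Thouless relation of Aggarwal \cite[Section 6.1]{Agg}, which at thermal equilibrium ties the weight of an eigenvalue to the eigenvalues localized to its left. It also underlies the constrained equilibrium problem of Rakhmanov \cite{Rak}. Our use of it does not require the eigenvectors to be localized.

2. \emph{Reduction modulo periods}: Let $\nu$ be the spectral measure of the initial operator restricted to a half-line. The recurrence coefficients of $e^{-tx}\nu$ converge to the state at time $t$, but only after a transient of order $t$ sites. By a theorem of Widom \cite{Wid}, their limit depends only on a point of a torus, called the character of the measure. We compute a polynomial $u$ such that $e^{-2u}\nu_0$ has the same character, where $\nu_0$ is a fixed measure on $E$, and such that
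\begin{equation}\label{introu}
0\le u(\xi_i)\le C\log(8/d_i).
\end{equation}
Here $\xi_i$ is a point of the $i$-th band, and $d_i$ measures its width. The time $t$ does not appear in \eqref{introu}.

3. \emph{Inversion of the Abel map}: We deduce two facts from \eqref{introu}. First, $e^{2u}$ is close on $E$ to a polynomial of nearly linear degree, so the transient of $e^{-2u}\nu_0$ has nearly linear length. Second, polylogarithmically many quadrature nodes per band determine the recurrence coefficients up to that length. The second fact is delicate, since the masses of different bands can differ by exponential factors. We prove it using a superharmonic majorant that is, locally, a concave function of the Green function of $E$. One inverse spectral transform then gives the answer.

The result is a complexity bound. The power of $p$ that our proof yields is large, and we make no claim about practical performance. It would be interesting to lower this power, and to treat systems whose Lax operators are not self-adjoint, where the positivity that we use throughout is absent.

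\section{Results}

\subsection{Periodic Jacobi Operators}

A \emph{Jacobi matrix} $J$ is a symmetric tridiagonal matrix (finite or infinite) with entries $J_{jj}=b_j\in\mathbb{R}$ and $J_{j,j+1}=a_j>0$. For two Jacobi matrices with the same index set, let
\[
\dd(J,\tilde J)=\sup_j\max\big\{|b_j-\tilde b_j|,\,|\log a_j-\log\tilde a_j|\big\}.
\]
If $J$ is indexed by $\mathbb{Z}$ and is $n$-periodic, we let $J(t)$ denote its evolution under \eqref{toda}.

\subsection{Fast-Forwarding}

The following theorem, shown in Section \ref{ProofMain}, is our main result. Costs are measured in bit operations on a random access machine.

\begin{thm}\label{main}
There exist a constant $C>1$ and a deterministic algorithm with the following property. Its input consists of integers $n\ge3$ and $p\ge\log_2n$, and integer multiples of $2^{-p}$,
\[
a_1,\dots,a_n\in(0,1/4];\qquad b_1,\dots,b_n\in[-1/4,1/4];\qquad t\in[0,2^p].
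\]
Let $(a_j(t),b_j(t))$ be the $n$-periodic solution of \eqref{toda} with these initial data. The algorithm outputs $\log a_j(t)$ and $b_j(t)$ for all $1\le j\le n$, each with error at most $2^{-p}$, using at most $Cnp^C$ bit operations.
\end{thm}

The bound $1/4$ is only a normalization, since \eqref{toda} is invariant under $(a,b,t)\mapsto(ca,cb,t/c)$. Restricting to dyadic data is also harmless, since by Lemma \ref{flow} below $O(p)$ bits of $(\log a_j,b_j)$ determine $p$ bits of the solution. The positions $q_j(t)$ can be recovered from the $\log a_j(t)$, as the center of mass moves uniformly. Since the output consists of $2n$ numbers, the running time is optimal up to the power of $p$.

\subsection{Notation}

The letter $C$ and the $O(\cdot)$ notation refer to absolute constants. We write $\poly$ for a positive quantity bounded by $p^{O(1)}$, which may change between appearances. We assume that $p$ is sufficiently large. We say that a computation is \emph{fast} if it takes $n\cdot\poly$ bit operations. A list of real numbers is \emph{available} if they are bounded by $2^{\poly}$ and, for every $q\ge1$, the whole list can be computed with error $2^{-q}$ in $n(p+q)^{O(1)}$ bit operations. In statements about a matrix of size $N$ or a measure with $N$ atoms, these terms are used with $N$ in place of $n$. When the algorithm compares a quantity with a positive threshold, it will suffice to do so up to a factor of $2$.

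Every finite Jacobi matrix that the algorithm handles will be within distance $O(2^{-p})$ of one with norm at most $4/5$. So all measures will be supported in $(-1,1)$, and we will not mention this again.

\subsection{Outline}

Section \ref{Prelim} collects facts about orthogonal polynomials and fast numerical methods; those that need proof are shown in Appendix \ref{Proofs}. Section \ref{Transforms} constructs the two spectral transforms for finite matrices. Section \ref{Periods} reduces the flow modulo periods. Section \ref{Inversion} inverts the Abel map and establishes Theorem \ref{main}.

\section{Assorted Preliminaries}\label{Prelim}

\subsection{Measures and Jacobi Matrices}

We refer to \cite{Sim,Tes} for the classical facts in this subsection and the next. Let $\nu$ be a finite positive measure on $[-1,1]$, with monic orthogonal polynomials $\pi_k$. Set $h_k=h_k(\nu)=\int\pi_k^2d\nu$, which is the minimum of $\int f^2d\nu$ over monic $f$ of degree $k$. The recurrence $x\pi_k=\pi_{k+1}+b_{k+1}\pi_k+a_k^2\pi_{k-1}$ defines a Jacobi matrix $J(\nu)$, whose spectral measure at the first site is proportional to $\nu$. If $\nu=\sum_{i=1}^Ne^{g_i}\delta_{\lambda_i}$, then Heine's formula reads
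\begin{equation}\label{heine}
\tau_k(\nu):=h_0h_1\cdots h_{k-1}=\sum_{|S|=k}\ \prod_{i\in S}e^{g_i}\prod_{i,j\in S:\,i<j}(\lambda_i-\lambda_j)^2.
\end{equation}
Writing $h_k^+=h_k((x+2)\nu)$, the Cholesky factorization of $J(\nu)+2$ gives
\begin{equation}\label{qd}
a_k^2=\frac{h_k}{h_{k-1}},\qquad b_{k+1}+2=\frac{h_k^+}{h_k}+\frac{h_k}{h_{k-1}^+},
\end{equation}
where the last term is absent if $k=0$. If $J$ has size $N$ and characteristic polynomial $P$, and $v$ is a unit eigenvector with eigenvalue $\lambda$, then
\begin{equation}\label{ends}
v(1)\,v(N)\,P'(\lambda)=a_1a_2\cdots a_{N-1}.
\end{equation}
In particular, reversing the order of the sites replaces the weights $e^{g_i}$ by $e^{-g_i}P'(\lambda_i)^{-2}$, up to a common factor.

\begin{lem}\label{perturb}
Let $\varepsilon\in(0,1]$.
\begin{enumerate}
\item Suppose that, for each real polynomial $f$ of degree less than $k$, replacing $\nu$ by $\tilde\nu$ changes $\int f^2d\nu$ and $\int(x+2)f^2d\nu$ by factors in $[e^{-\varepsilon},e^\varepsilon]$. Then the leading $k\times k$ blocks of $J(\nu)$ and $J(\tilde\nu)$ are at distance $O(\varepsilon)$, uniformly in $k$.
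\item Suppose that $\nu$ has $N$ atoms. Changing its atoms, the logarithms of its weights, and the logarithms of the distances between its atoms by at most $\varepsilon N^{-2}$ changes $J(\nu)$ by $O(\varepsilon)$.
\end{enumerate}
\end{lem}

The next lemma replaces a tight cluster of atoms by separated ones.

\begin{lem}\label{cluster}
Let $\sigma+\nu_1$ have at most $N$ atoms. Assume that $\sigma$ has $m$ atoms, all within distance $d$ of a point $\xi$, and that $\nu_1$ has none within distance $\delta\le1$ of $\xi$. Let $2d\le\theta\le\delta/(2m)$, and set
\[
\tilde\sigma=\sum_{r=0}^{m-1}\frac{h_r(\sigma)}{(r!\,\theta^r)^2}\,\delta_{\xi+r\theta},\qquad \varepsilon=\frac{md^2}{\theta^2}+\frac{m^2N\theta}{\delta}.
\]
If $\varepsilon\le1$, then $\dd(J(\sigma+\nu_1),J(\tilde\sigma+\nu_1))=O(\varepsilon)$.
\end{lem}

\begin{definition}
An \emph{$s$-measure} is a measure $\sum_{i=1}^Ne^{g_i}\delta_{\lambda_i}$ with $N\le2^s$, where $\lambda_1<\dots<\lambda_N$ in $(-1,1)$ and $g_1,\dots,g_N\in[-2^s,2^s]$ are integer multiples of $2^{-s}$.
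\end{definition}

By \eqref{heine} and \eqref{qd}, an $s$-measure with $N\le2^p$ atoms satisfies $|\log a_j|\le2^{s+Cp}$. The point of the following corollary is that $s$ increases additively, which will let us apply it at each of $\log N$ levels of a recursion.

\begin{cor}\label{round}
Let $N\le2^p$ and $p\le s\le\poly$. Let $\nu$ have $N$ atoms that are $2^{-O(s)}$-separated, any three of which span an interval of length at least $2^{-s}$. Assume that $J(\nu)$ satisfies $|\log a_j|\le2^s$, and that the atoms and logarithmic weights of $\nu$ are available. Then there is a fast algorithm computing an $(s+Cp)$-measure $\tilde\nu$ with $\dd(J(\nu),J(\tilde\nu))=O(2^{-2p})$.
\end{cor}

\subsection{Floquet Theory and Characters}\label{Floquet}

Let $J$ be $n$-periodic with $\|J\|\le1$, and set $A=a_1\cdots a_n$. Its discriminant is
\[
\Delta(z)=A^{-1}\prod_{i=1}^n(z-\xi_i),\qquad \xi_1<\dots<\xi_n,
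\]
and its spectrum is $E=\Delta^{-1}([-2,2])=B_1\cup\dots\cup B_n$. The polynomial $\Delta$ maps the band $B_i\ni\xi_i$ bijectively onto $[-2,2]$; we denote the inverse by $x_i(y)$. Between $B_j$ and $B_{j+1}$ lies the (possibly empty) gap $\Gamma_j=(e_j,e_j')$, whose closure contains exactly one zero $c_j$ of $\Delta'$. Define the analytic function $w$ on $\mathbb{C}\setminus E$, and the function $\gamma$, by
\[
w+w^{-1}=\Delta,\qquad|w|<1,\qquad\gamma=-\log|w|.
\]
Then $\gamma/n$ is the Green function of $\mathbb{C}\setminus E$ with pole at infinity, $\gamma$ extends continuously by $0$ to $E$, and $2\sinh\gamma\le|\Delta|\le2e^\gamma$.

Let $\mu_1<\dots<\mu_{n-1}$ be the eigenvalues of the block of $J$ on the sites $1,\dots,n-1$, with unit eigenvectors $v_j$, and let $U(x)=\prod_j(x-\mu_j)$. Then $\mu_j\in[e_j,e_j']$ and
\begin{equation}\label{kappa}
\gamma(\mu_j)=\big|\log|\kappa_j|\big|,\qquad\text{where}\quad\kappa_j=-\frac{a_{n-1}v_j(n-1)}{a_nv_j(1)}.
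\end{equation}
For $y=2\cos\vartheta$, taking the Schur complement of this block in the Floquet matrix gives
\begin{equation}\label{schur}
\frac{A(\Delta(x)-y)}{U(x)}=x-b_n-\sum_{j=1}^{n-1}\frac{|a_nv_j(1)+e^{\mathrm{i}\vartheta}a_{n-1}v_j(n-1)|^2}{x-\mu_j}.
\end{equation}
The \emph{half-line measure} $\nu$ of $J$ is the spectral measure at site $1$ of its restriction to the sites $j\ge1$. It has a density on $E$ proportional to $\sqrt{4-\Delta^2}/|U|$, and an atom at each $\mu_j$ with $|\kappa_j|<1$. Set $\sigma_j=1$ if $|\kappa_j|<1$, and $\sigma_j=-1$ otherwise.

Now assume that all gaps are open. Let $\omega(z)\in\mathbb{R}^n$ list the harmonic measures of $B_1,\dots,B_n$ in $\overline{\mathbb{C}}\setminus E$, seen from $z$. For a continuous $f:E\to\mathbb{R}$, let $Q(f)\in\mathbb{R}^n$ list the outward fluxes around $B_1,\dots,B_n$ of the bounded harmonic extension of $f$, divided by $2\pi$. Then $Q$ vanishes on boundary values of real parts of bounded analytic functions on $\overline{\mathbb{C}}\setminus E$. Moreover, by balayage,
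\begin{equation}\label{qlog}
Q(\log|\cdot-s|)=\omega(s)-\omega(\infty),\qquad\text{for }s\in\mathbb{R}\setminus E.
\end{equation}
Consider a measure with density $e^{f}\sqrt{4-\Delta^2}$ on $E$, where $f$ is continuous, and with a finite set $Z\subset\mathbb{R}\setminus E$ of atoms. Its \emph{character} is
\[
\chi=\frac12Q(f)+\sum_{z\in Z}\omega(z)\in\mathbb{R}^n/\mathbb{Z}^n.
\]
We call two Jacobi matrices \emph{asymptotic} if $|a_j-\tilde a_j|+|b_j-\tilde b_j|\to0$ as $j\to+\infty$. The Jacobi matrix of a measure in the Szeg\H{o} class of $E$ is asymptotic to the point of the isospectral torus whose Jost function has the same character. This is due to Widom and Peherstorfer--Yuditskii; see \cite{CSZ} for the formulation through Jost functions. We need only the following special case.

\begin{lem}[\cite{Wid,PY,CSZ}]\label{widom}
If two measures of the above form have the same character, then their Jacobi matrices are asymptotic.
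\end{lem}

\subsection{Stability of the Flow}

The next lemma describes the flow through the half-line measure, and shows that it amplifies errors only polynomially.

\begin{lem}\label{flow}
Let $J$ and $\tilde J$ be $n$-periodic, with norms at most $1$ and diagonal entries in $[-1/2,1/2]$. Let $\nu$ be the half-line measure of $J$, and let $t\ge0$.
\begin{enumerate}
\item The matrix $J(e^{-tx}\nu)$ is asymptotic to $J(t)$.
\item If $n,t\le2^p$ and $\dd(J,\tilde J)\le2^{-10p}$, then $\dd(J(t),\tilde J(t))\le2^{-2p}$.
\end{enumerate}
\end{lem}

\subsection{Numerical Tools}\label{Tools}

The following is a simple form of the fast multipole method \cite{GR}.

\begin{lem}\label{fmm}
Let $\mathsf{k}(x)$ be $\log|x|$, $x^{-1}$, or $x^{-2}$. Let $(x_i)$ and $(y_j)$ be lists of at most $N\le2^q$ points in $[-1,1]$, with $|x_i-y_j|\ge2^{-q}$. Each of the following takes $Nq^{O(1)}$ bit operations.
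\begin{enumerate}
\item If all $x_i$ lie on one side of all $y_j$, one can approximate the matrix $[\mathsf{k}(x_i-y_j)]$ with error $2^{-q}$ by a product $V_1V_2^\T$, whose factors have $O(q^2)$ columns and entries bounded by $2^{O(q)}$.
\item In general, one can multiply $[\mathsf{k}(x_i-y_j)]$ by a vector with entries bounded by $2^q$, with error $2^{-q}$.
\end{enumerate}
\end{lem}

We also use the second part for sums that omit a source $y_j$ near the target $x_i$. To do so, move the target slightly off that source, compute the full sum at higher precision, and subtract the unwanted term.

Halve the index set of an $N\times N$ matrix repeatedly, to obtain a binary tree. The matrix is in \emph{$q$-hierarchical form} if we are given its diagonal and, for each ordered pair of siblings in this tree, a factorization $V_1V_2^\T$ of the corresponding block with at most $q$ columns. Here all given entries are multiples of $2^{-q}$ bounded by $2^q$. The next lemma is a bit complexity bound for a standard direct solver \cite{AD}.

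\begin{lem}\label{solve}
Let $X$ be an $N\times N$ matrix in $q$-hierarchical form, with $N\le2^q$, and let $v$ have entries bounded by $2^q$. Then $Xv$, $X^\T v$, and $(I+X^\T X)^{-1}v$ can be computed with error $2^{-q}$ in $Nq^{O(1)}$ bit operations.
\end{lem}

Since $\|(I+X^\T X)^{-1}\|\le1$, it is enough in applications to approximate $X$ by a matrix in hierarchical form. We next consider secular equations.

\begin{lem}\label{secular}
Let $\mu_1,\dots,\mu_{N-1}\in(-1,1)$ be $\delta$-separated, where $2^{-\poly}\le\delta\le1$. Let $r_j\ge0$ satisfy $\sum r_j\le1$. Assume that these numbers and $b\in\mathbb{R}$ are available. Set
\[
F(x)=x-b-\sum_j\frac{r_j}{x-\mu_j},\qquad F_j(x)=F(x)+\frac{r_j}{x-\mu_j},\qquad P(x)=F(x)\prod_j(x-\mu_j),
\]
and assume that the zeros of $P$ lie in $(-1,1)$. Let $2^{-\poly}\le\zeta\le1$, and set $\rho=\zeta\delta^2/10$.
\begin{enumerate}
\item The zeros of $P$ weakly interlace the $\mu_j$, and they are available.
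\item If $|F_j(\mu_j)|\ge\zeta$ for all $j$, then $|F_j|\ge\zeta/2$ on $[\mu_j-\rho,\mu_j+\rho]$, and the zeros of $P$ are simple and $\rho$-separated.
\item There is a fast algorithm that arranges the hypothesis of (2) by changing $b$ by $O(N\zeta)$. It can do so simultaneously for two lists $(r_j)$.
\end{enumerate}
\end{lem}

Finally, we will use the \emph{graded rule of order $q$} to integrate over a subinterval $I$ of an open interval $I_0$ with $|I_0|\le4$. Discard the points of $I$ within $2^{-q}$ of $\partial I_0$. Cut the rest into $O(q)$ pieces, each no longer than its distance to $\partial I_0$, and use the $q$-point Gauss--Legendre rule on each piece. By Taylor expansion, the error on a piece $I'$ is $O(4^{-q})$ times the supremum of the (analytic) integrand on the concentric disc of radius $|I'|$. When $I=I_0=(-2,2)$, we choose the pieces so that the $O(q^2)$ nodes are $2^{-O(q)}$-separated and have weights at least $2^{-O(q)}$.

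\section{Spectral Transforms for Finite Matrices}\label{Transforms}

In this section we establish the two subroutines below. The first follows the divide and conquer scheme of \cite{Cup,GE}, whose complexity is analyzed in \cite{Sob}; here we also need separated eigenvalues (compare \cite{ZN}) and weights that may be exponentially small. The classical algorithms \cite{dBG,GH} for the second take of order $N^2$ operations. Lacking a reference for the bounds we need, we give full proofs.

\begin{prop}\label{direct}
Let $J$ be a Jacobi matrix of size $N\le2^p$ with $\|J\|\le3/4$, whose entries are multiples of $2^{-p}$. There is a fast algorithm computing an $O(p^2)$-measure $\nu$ with $\dd(J(\nu),J)\le2^{-p}$.
\end{prop}

\begin{prop}\label{inverse}
Given a $p$-measure $\nu$ supported in $[-4/5,4/5]$, there is a fast algorithm computing the numbers $b_j$ and $\log a_j$ for $J(\nu)$, with error $2^{-p}$.
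\end{prop}

\subsection{The Direct Transform}

\begin{proof}[Proof of Proposition \ref{direct}]
The case $N=1$ is trivial. Otherwise, delete a middle site $m$, leaving a left and a right block (one of which may be empty). Recursively compute $s$-measures for them, with $s\ge2p$. Translate the right measure by $2^{-s-1}$, so that the union $\{\mu_j\}$ of the two supports is $2^{-s-1}$-separated. Replace the two blocks by the Jacobi matrices of these measures, and let $P_1$ and $P_2$ be their characteristic polynomials.

The characteristic polynomial of the whole matrix is then $P=P_1P_2F$, with $F$ as in Lemma \ref{secular} and $b=b_m$. Here $r_j$ is $a_{m-1}^2$ times the squared last entry of a left eigenvector, or $a_m^2$ times the squared first entry of a right one. So the $\log r_j$ are available, by \eqref{ends} and Lemma \ref{fmm}. Change $b_m$ as in Lemma \ref{secular}, with $\zeta=2^{-3p}$. The zeros $\lambda_i$ of $P$ are then available and $\rho$-separated, with $\rho=2^{-O(s)}$. By interlacing, any three of them span at least $2^{-s-1}$.

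A unit eigenvector $v$ for $\lambda_i$ satisfies $v(m)^2=P_1(\lambda_i)P_2(\lambda_i)/P'(\lambda_i)$ and $v(m)=v(1)P_1(\lambda_i)/(a_1\cdots a_{m-1})$. Hence the weight of $\lambda_i$ is proportional to
\[
\big|P_2(\lambda_i)\big|\cdot\big|P_1(\lambda_i)P'(\lambda_i)\big|^{-1}.
\]
Its logarithm is available by Lemma \ref{fmm}, except for at most one factor with $|\lambda_i-\mu_j|\le\rho$. For that factor we use $\log|\lambda_i-\mu_j|=\log r_j-\log|F_j(\lambda_i)|$, which is available since $|F_j(\lambda_i)|\ge\zeta/2$. Corollary \ref{round} now gives an $(s+Cp)$-measure. There are $O(p)$ levels, and each moves the matrix by $O(2^{-2p})$, so the proposition follows.
\end{proof}

\subsection{The Inverse Transform}

We deduce Proposition \ref{inverse} from the following lemma.

\begin{lem}\label{truncate}
Let $\nu$ be an $s$-measure with $N\le2^p$ atoms, where $p\le s\le\poly$, and let $1\le k<N$. There is a fast algorithm computing an $(s+Cp)$-measure with $k$ atoms, whose Jacobi matrix is within $O(2^{-2p})$ of the leading $k\times k$ block of $J(\nu)$.
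\end{lem}

\begin{proof}[Proof of Proposition \ref{inverse}]
If $N\le2$, use \eqref{heine} and \eqref{qd}. Otherwise, apply Lemma \ref{truncate} to $\nu$ with $k=\lfloor N/2\rfloor+1$. Also compute the measure of the reversed matrix from \eqref{ends}, round it using Lemma \ref{perturb}, and apply Lemma \ref{truncate} to it with $k=\lceil N/2\rceil$. The two blocks obtained overlap in one site, and together contain all nonzero entries of $J(\nu)$. Recurse on both. There are $O(p)$ levels, each with $O(N)$ atoms in total. So $s=O(p^2)$ throughout, and the total error is $O(p2^{-2p})$.
\end{proof}

To show Lemma \ref{truncate}, we require the set $S$ from the introduction. It is provided by the next lemma, whose proof is in Section \ref{Selection}.

\begin{lem}\label{select}
In the setting of Lemma \ref{truncate}, there is a fast algorithm finding a set $S$ of $k$ indices such that the quantities \eqref{energy} satisfy $\min_{i\in S}\mathcal{E}_i\ge\max_{j\notin S}\mathcal{E}_j-Cs$.
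\end{lem}

We will work in the Lagrange basis on $S$, which is the linear algebraic form of the reversal of triangularity in \cite{BKMM}.

\begin{proof}[Proof of Lemma \ref{truncate}]
Let $\Xi$ denote a quantity of the form $2^{Cs}$, where $C$ may change between appearances. For an index set $I$, let $\Pi_I(x)=\prod_{i\in I}(x-\lambda_i)$. Take $S$ from Lemma \ref{select}, and multiply $\nu$ by a constant so that $\min_S\mathcal{E}_i\in[0,1]$. For $i\in S$ and $j\notin S$, set
\[
\alpha_i=e^{-\mathcal{E}_i/2},\qquad\beta_j=e^{\mathcal{E}_j/2},\qquad X_{ji}=\frac{\beta_j\alpha_i}{\lambda_j-\lambda_i},\qquad f_i(x)=\frac{\alpha_i\Pi_S(x)}{x-\lambda_i}.
\]
Then $\alpha_i\le1$ for all $i$; we have $\alpha_{i_0}\ge1/2$ for some $i_0$; and $|\beta|,\|X\|\le\Xi$. The $f_i$ form a basis for the polynomials of degree less than $k$. Evaluating them at the atoms gives
\begin{equation}\label{gram}
\int\Big(\sum_{i\in S}y_if_i\Big)^2d\nu=|y|^2+|Xy|^2.
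\end{equation}

\emph{Step 1: Removing the small $\alpha_i$.} Let $D=\{i\in S:\alpha_i<\eta\}$, where $\eta=2^{-C's}$ for a large constant $C'$, and let $S'=S\setminus D$. Let $\sigma$ be the $|S'|$-point Gauss rule of $\nu^\flat=\Pi_D^2\nu$, and call its nodes $z_l$. An atom of $\nu^\flat$ lies strictly between any two nodes, so any three nodes span at least $2^{-s}$. We show in Step 2 that the nodes are $\Xi^{-1}$-separated, and that they and their logarithmic weights are available.

Let $\theta=2^{-s-5p}$. For each $i\in D$, choose $\tilde\lambda_i\in\{\lambda_i,\lambda_i+3\theta,\lambda_i+6\theta\}$ at distance at least $\theta$ from all nodes. Set $\tilde\Pi(x)=\prod_{i\in D}(x-\tilde\lambda_i)$, and
\[
\tilde\nu=\sum_{i\in D}e^{g_i}\delta_{\tilde\lambda_i}+\tilde\Pi^{-2}\nu^\flat,\qquad\hat\nu=\sum_{i\in D}e^{g_i}\delta_{\tilde\lambda_i}+\tilde\Pi^{-2}\sigma.
\]
By Lemma \ref{perturb}(2), $\dd(J(\nu),J(\tilde\nu))=O(N^32^{-5p})$. Let $(\tilde f_i)$ be the above basis for $\tilde\nu$; the $\alpha_i$ and $\beta_j$ change by factors of at most $2$.

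Write a polynomial of degree less than $k$ as $f=\sum y_i\tilde f_i=f_D+f_{S'}$, splitting the sum according to $S=D\cup S'$. Since $\tilde\Pi$ divides $f_{S'}$, the exactness of the Gauss rule implies that $\tilde\Pi^{-2}\nu^\flat$ and $\tilde\Pi^{-2}\sigma$ give the same integrals to $f_{S'}^2$ and to $(x+2)f_{S'}^2$. In particular, $\tilde f_{i_0}$ has $L^2$ norm at most $\Xi$ for both measures. On both of their supports, $|\tilde f_i|\le C\eta\theta^{-1}|\tilde f_{i_0}|$ for $i\in D$. So, for $C'$ large, $f_D$ has norm at most $2^{-2p}|y|$ for both, while $|y|^2\le\int f^2d\tilde\nu$ by \eqref{gram}. Thus Lemma \ref{perturb}(1) applies to $\tilde\nu$ and $\hat\nu$, with $\varepsilon=O(2^{-2p})$. The measure $\hat\nu$ has $k$ atoms, any three of which span at least $\theta$, so Corollary \ref{round} gives the lemma.

\emph{Step 2: Computing the Gauss rule.} The pair $(\nu^\flat,S')$ has the same $\alpha_i$ and $\beta_j$ as $(\nu,S)$. We may therefore rename it $(\nu,S)$, with $k=|S|$, and assume that $\alpha_i\ge\Xi^{-1}$ for all $i\in S$. Let $G=I+X^\T X$, and $\mathbf{f}=(f_i)_{i\in S}$. The polynomial $\pi_k$ is $\Pi_S$ minus its projection onto the span of the $f_i$, and $\pi_{k-1}/h_{k-1}$ represents the functional on that span giving the coefficient of $x^{k-1}$. Hence
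\[
F:=\frac{\pi_k}{\Pi_S}=1-\sum_{i\in S}\frac{\alpha_i(G^{-1}X^\T\beta)_i}{x-\lambda_i},\qquad H:=\frac{\pi_{k-1}}{h_{k-1}\Pi_S}=\sum_{i\in S}\frac{\alpha_i(G^{-1}\alpha)_i}{x-\lambda_i}.
\]
These residues are available by Lemma \ref{solve}, since Lemma \ref{fmm}(1) approximates $X$ (padded with zeros) in hierarchical form. The Christoffel--Darboux kernel on the diagonal is
\begin{equation}\label{cd}
\mathcal{K}=\mathbf{f}^\T G^{-1}\mathbf{f}=\Pi_S^2\,(F'H-FH'),\qquad\text{so}\qquad\mathcal{K}\ge\Xi^{-1}\Pi_S^2.
\end{equation}
The nodes $z_l$ are the zeros of $\pi_k$, and their weights are $1/\mathcal{K}(z_l)$.

Fix a point of $[-1,1]$, and let $\lambda_i$ be a nearest atom with $i\in S$. Within distance $2^{-s-2}$ of that point, the vector $\boldsymbol{\phi}(x)=(x-\lambda_i)\mathbf{f}(x)/\Pi_S(x)$ satisfies $\Xi^{-1}\le|\boldsymbol{\phi}|\le\Xi$ and $|\boldsymbol{\phi}'|\le\Xi$. It follows that $\log\mathcal{K}$ is $\Xi$-Lipschitz. Since $\mathbf{f}(z_l)^\T G^{-1}\mathbf{f}(z_m)=0$ for $l\ne m$, it also follows that the nodes are $\varsigma$-separated, for some $\varsigma=\Xi^{-1}\le2^{-s}$. Moreover, $H/F$ has positive residues at the nodes, with sum $1/h_{k-1}=\alpha^\T G^{-1}\alpha\le N$. So $\mathcal{K}/\pi_k^2=-(H/F)'\le N\dist(x,\{z_l\})^{-2}$, and \eqref{cd} gives
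\[
|F(x)|\ge\Xi^{-1}\dist(x,\{z_l\}).
\]
Thus, for large $q$, Lemma \ref{fmm} computes the sign of $\pi_k$ at $O(N)$ odd multiples of $2^{-q}$, with mistakes only within $2^{-q}$ of a node.

Compute these signs at the points $\lambda_i\pm\varsigma/4$ (rounded to such multiples), over all atoms $\lambda_i$. There is at most one node between consecutive test points. If a test point is within $2^{-q}$ of a node, then its two neighbors are not, and they enclose no other node. So the computed signs change exactly once for each node, and simultaneous bisection locates all nodes with error $O(2^{-q})$. Their logarithmic weights then follow from \eqref{cd}, Lemma \ref{fmm}, and the Lipschitz bound on $\log\mathcal{K}$.
\end{proof}

\subsection{Proof of Lemma \ref{select}}\label{Selection}

We solve a convex relaxation and round its solution. The relaxation is preconditioned by a dyadic form, as for multilevel norms on $H^{-1/2}$ \cite{Osw}. We compare the two forms by writing the logarithm as a mixture of triangular kernels, as in \cite{RV}.

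\begin{proof}[Proof of Lemma \ref{select}]
\emph{Step 1: Relaxation and rounding.} Let $\delta=2^{-s}$. Define matrices $\mathsf{M}_r$ and $\mathsf{M}$ by
\[
(\mathsf{M}_r)_{ij}=\Big(1-\frac{|\lambda_i-\lambda_j|}{r}\Big)_+,\qquad\mathsf{M}=\mathsf{M}_2+\int_{\delta/2}^2\mathsf{M}_r\,\frac{dr}{r}.
\]
Then $\mathsf{M}_{ij}=\log(2/|\lambda_i-\lambda_j|)$ for $i\ne j$, and each row of $\mathsf{M}$ is nonnegative, unimodal, and bounded by $Cs$. For $x\in\mathbb{R}^N$ and an interval $I$, write $x(I)=\sum_{\lambda_i\in I}x_i$. Then $x^\T\mathsf{M}_rx$ is the average of $\sum_Ix(I)^2$, where $I$ runs over the cells of a uniformly shifted grid of mesh $r$. In particular, $\mathsf{M}$ is positive definite. Let $R=2^{3s}$, and let $x^*$ minimize
\[
\mathcal{F}(x)=x^\T\mathsf{M}x-\sum_ig_ix_i+R\Big(\sum_ix_i-k\Big)^2\qquad\text{over }[0,1]^N.
\]
Setting $c=2R(\sum x_i^*-k)$, we have
\begin{equation}\label{kkt}
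g_i-2(\mathsf{M}x^*)_i\ge c\quad\text{if }x_i^*>0;\qquad g_i-2(\mathsf{M}x^*)_i\le c\quad\text{if }x_i^*<1.
\end{equation}
If $c>0$ then the first case occurs for some $i$, and if $c<0$ then the second does. So $|c|\le Cs2^s$, and hence $|\sum x_i^*-k|\le1/8$.

Suppose that we have found $x$ with $\|x-x^*\|_\infty\le(32N)^{-1}$. Replace each coordinate within $(32N)^{-1}$ of $0$ or $1$ by that value. Let $S$ consist of the indices $i$ at which $\lfloor x_1+\dots+x_i+1/2\rfloor$ increases. Then $|S|=k$; we have $x_i^*>0$ on $S$ and $x_i^*<1$ off $S$; and the partial sums of $\mathbf{1}_S-x^*$ are bounded by $1$. Summation by parts gives $\|\mathsf{M}(\mathbf{1}_S-x^*)\|_\infty\le Cs$. Since $\mathcal{E}_i=g_i-2(\mathsf{M}\mathbf{1}_S)_i+2k\log2+O(s)$, the lemma then follows from \eqref{kkt}.

\emph{Step 2: Preconditioning.} Halve $[-1,1)$ repeatedly down to length $\delta$, keeping the cells that contain an atom. Define $\mathsf{D}$ by $x^\T\mathsf{D}x=\sum_Ix(I)^2$, summed over this tree. The atoms in any interval are partitioned by $O(s)$ of these cells, and disjoint intervals use different cells. By the Cauchy--Schwarz inequality, $\mathsf{M}_r\le Cs\mathsf{D}$, and so $\mathsf{M}\le Cs^2\mathsf{D}$. Conversely, fix $r\in[\delta/2,\delta]$. Apply the same reasoning to each level of $\mathsf{D}$, using the nested grids of meshes $r,2r,\dots,2^{s+1}r$ with a common uniform shift. This gives $\mathsf{D}\le Cs^2\sum_{l=0}^{s+1}\mathsf{M}_{2^lr}$, and integrating against $dr/r$ yields $\mathsf{D}\le Cs^2\mathsf{M}$.

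The quadratic part of $\mathcal{F}$ is $\mathsf{H}=\mathsf{M}+R\mathbf{1}\mathbf{1}^\T$. So $\mathsf{H}_0=Cs^2\mathsf{D}+R\mathbf{1}\mathbf{1}^\T$ satisfies $\mathsf{H}\le\mathsf{H}_0\le O(s^4)\mathsf{H}$, and $I\le\mathsf{H}_0\le2^{O(s)}I$. Consider the map sending $x$ to the $\mathsf{H}_0$-projection of $x-\frac12\mathsf{H}_0^{-1}\nabla\mathcal{F}(x)$ onto $[0,1]^N$. It fixes $x^*$, and it contracts the $\mathsf{H}_0$-norm by a factor of $1-1/(Cs^4)$. Hence $O(s^5)$ iterations, each performed with error $2^{-Cs}$, find $x^*$ to the accuracy needed. The gradient is computed by Lemma \ref{fmm}.

\emph{Step 3: The projection.} Each iteration minimizes $\frac12\sum_Ir_Iy(I)^2-\sum_iv_iy_i$ over $y\in[0,1]^N$, for some $r_I\in[1,2^{O(s)}]$ and $|v_i|\le2^{O(s)}$. For a cell $I$ and $z\in\mathbb{R}$, consider the same problem on the subtree rooted at $I$, with each $v_i$ replaced by $v_i+z$. Let $Y_I(z)$ be the value of $y(I)$ at its minimizer. For the leaf containing $\lambda_i$, this is $(v_i+z)/r_I$ truncated to $[0,1]$. For any other cell, let $\tilde Y$ be the sum of these functions over its children. The optimality conditions give
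\begin{equation}\label{shear}
Y_I(z)=\tilde Y\big(z-r_IY_I(z)\big).
\end{equation}
So the graph of $Y_I$ is a shear of that of $\tilde Y$. It is nondecreasing, $1$-Lipschitz, and piecewise linear, with at most two breakpoints for each atom in $I$. Compute these functions from the leaves upward, rounding the breakpoints and their values monotonically to multiples of $2^{-q}$. The map $\tilde Y\mapsto Y_I$ in \eqref{shear} does not increase uniform distances between nondecreasing functions, so the total error is $O(Ns2^{-q})$. Then start with $z=0$ at the root, and pass $z-r_IY_I(z)$ to the children of each cell $I$. The values at the leaves form the minimizer. Errors grow by $2^{O(s)}$ at each of the $O(s)$ levels, so $q=O(s^2)$ suffices.
\end{proof}

\section{Reduction Modulo Periods}\label{Periods}

We now return to the setting of Theorem \ref{main}, and use the notation of Section \ref{Floquet}.

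\subsection{Opening the Gaps}

We first replace the initial state by a nearby one whose spectral data are available.

\begin{lem}\label{prepare}
There is a fast algorithm specifying an $n$-periodic Jacobi matrix within distance $2^{-10p}$ of the initial one, and a number $\rho\in[2^{-\poly},1]$, with the following properties. All gaps of this matrix have length at least $\rho$; we have $|\kappa_j|\ne1$ for all $j$; and the signs $\sigma_j$ are known. Moreover, $\log A$, the $\mu_j$, the $\gamma(\mu_j)$, the $c_j$, and the $x_i(y)$ for any available $y\in[-2,2]$, are available.
\end{lem}

\begin{proof}
Apply Proposition \ref{direct}, with $11p$ in place of $p$, to the block on the sites $1,\dots,n-1$. Replace this block by the Jacobi matrix of the resulting measure. Then the $\mu_j$ are known and $2^{-\poly}$-separated. By \eqref{ends} and Lemma \ref{fmm}, the numbers $\log|v_j(1)|$, $\log|v_j(n-1)|$, and $\log A$ are available, and $v_j(1)v_j(n-1)$ has sign $(-1)^{n-1-j}$.

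By \eqref{kappa}, the $n-1$ numbers $\log|\kappa_j|+\log a_n$ do not depend on $a_n$. After sorting approximations to them, we can change $\log a_n$ by $O(n2^{-12p})$ so that $|\log|\kappa_j||\ge2^{-12p}$ for all $j$. Next, apply Lemma \ref{secular}(3) with $\zeta=2^{-12p}$ to \eqref{schur} for $y=2$ and $y=-2$; this changes only $b_n$. The endpoints of a gap are consecutive zeros of one of the polynomials $\Delta\pm2$, so Lemma \ref{secular}(2) bounds the gaps from below. The $x_i(y)$ are available by Lemma \ref{secular}(1); they include the $\xi_i$ and the band endpoints. Finally, $c_j$ is the zero in $(\xi_j,\xi_{j+1})$ of $\sum_i(x-\xi_i)^{-1}$, whose derivative is at most $-1/4$. So the $c_j$ are found by bisection.
\end{proof}

From now on, $J$ denotes the matrix from Lemma \ref{prepare}, and $\nu$ its half-line measure. By Lemma \ref{flow}(2), it suffices to compute its evolution $J(t)$.

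\subsection{Geometry of the Bands}

Define
\[
d_i=|\Delta'(\xi_i)|^{-1},\qquad L_i=\log\frac{8}{d_i},\qquad\ell_i(z)=\frac{\Delta(z)}{\Delta'(\xi_i)(z-\xi_i)},\qquad\Theta=\frac{1+w^2}{1-w^2}=\Big(1-\frac{4}{\Delta^2}\Big)^{-1/2}.
\]
The $\xi_i$ are $\rho$-separated, so the $L_i$ are available. As $A\ge2^{-n(p+1)}$, they are at most $Cnp$. We store a polynomial $f$ of degree less than $n$ through its values at the $\xi_i$, so that $f=\sum f(\xi_i)\ell_i$.

\begin{lem}\label{geometry}
Set $R_0=2e^{\rho^2/32}$. The following hold, for an absolute integer constant $C_0\ge1$.
\begin{enumerate}
\item If $\Real z$ lies in a gap, at distance $D$ from $E$, then $|\Theta(z)|\le4(\rho D)^{-1/2}$.
\item Each $x_i$ extends to a univalent function on $\{|y|<R_0\}$, and $\gamma\le1$ on its image $D_i$. For $|y|\le2$, we have $C^{-1}\rho^2\le|x_i'(y)|/d_i\le C\rho^{-6}$.
\item We have $[\xi_i-d_i/2,\xi_i+d_i/2]\subseteq B_i$, so $L_i\ge1$. On $E$, we have $\sum_i|\ell_i|\le C\log(2/\rho)$.
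\item We have $\sum_j\int_{\Gamma_j}\Theta(s)\,|s-\xi_i|^{-1}ds\le C_0L_i$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\Gamma_j$, the function $\log|\Delta/2|$ has second derivative $-\sum_i(s-\xi_i)^{-2}\le-1/4$, and it vanishes at both endpoints. Hence
\begin{equation}\label{concave}
\log|\Delta(s)/2|\ge(s-e_j)(e_j'-s)/8,\qquad\text{for }s\in\Gamma_j.
\end{equation}
At $s=\Real z$, the right side is at least $\rho D/16$. As $|\Delta(z)|\ge|\Delta(\Real z)|$, this gives (1).

By \eqref{concave}, all critical values of $\Delta$ have modulus at least $R_0$, so the inverse branches $x_i$ extend as claimed. Since $R_0<2.1<2\sinh1$, we have $\gamma\le1$ on $D_i$. The bounds on $x_i'$ follow from the Koebe distortion theorem. This shows (2).

The Koebe growth theorem gives $|x_i(y)-\xi_i|\ge d_i|y|/4$ for $|y|\le2$. This implies the inclusion in (3), and that $|\ell_i|\le4$ on $B_i$. For $x\in E\setminus B_i$, convexity gives $|\ell_i(x)|\le2d_i/|x-\xi_i|\le2\int_{B_i}|x-s|^{-1}ds$. Summing over $i$, and using that the other bands are at distance at least $\rho$ from $x$, we obtain (3).

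Since $|w|<1$, the function $\Real\Theta$ is positive and harmonic in the upper half-plane. So it dominates the Poisson integral of its values on the gaps. For $r\ge4d_i$, we have $|\Delta(\xi_i+\mathrm{i}r)|\ge r/d_i\ge4$, and thus $|\Theta(\xi_i+\mathrm{i}r)|\le2$. Therefore the integral of $\Theta$ over the part of the gaps within distance $r$ of $\xi_i$ is at most $4\pi r$. By (3), points of the gaps have distance between $d_i/2$ and $2$ from $\xi_i$. A dyadic decomposition now gives (4).
\end{proof}

\subsection{The Reduced Multiplier}

Define the measure $\nu_0$ on $E$ by
\[
d\nu_0=\frac{\sqrt{4-\Delta(x)^2}}{|\Delta'(x)|}\,dx.
\]
The following proposition is the only step of the algorithm that uses the value of $t$.

\begin{prop}\label{reduce}
There is a real polynomial $u$ of degree less than $n$, whose values $u_i=u(\xi_i)$ are available, such that $J(e^{-2u}\nu_0)$ is asymptotic to $J(t)$ and
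\begin{equation}\label{ubound}
0\le u_i\le2C_0L_i,\qquad\text{for all }i.
\end{equation}
\end{prop}

To prove it, we introduce polynomials with known fluxes. For $s\in\Gamma_j$ and $\alpha,\beta\in[e_j,e_j']$, let
\[
k_s(x)=\frac{\Delta(x)-\Delta(s)}{(x-s)(w(s)^{-1}-w(s))},\qquad K[\alpha,\beta]=\int_\alpha^\beta k_s\,ds,\qquad K_j=K[e_j,e_j'].
\]
These polynomials have degree less than $n$, and
\begin{equation}\label{kvalues}
k_s(\xi_i)=\frac{\Theta(s)}{s-\xi_i},\qquad\sum_{i=1}^nk_s(\xi_i)=\frac{\Delta'(s)}{w(s)^{-1}-w(s)}=\gamma'(s).
\end{equation}

\begin{lem}\label{flux}
We have $Q(K[\alpha,\beta])=\omega(\beta)-\omega(\alpha)$. In particular, $Q(K_j)$ is the $(j+1)$-st coordinate vector minus the $j$-th.
\end{lem}

\begin{proof}
The boundary values of $w$ on $E$ have modulus $1$. So the formula for the Poisson kernel gives, for $x\in E$,
\[
\frac{1}{s-x}=k_s(x)\cdot\frac{w(s)^{-1}-w(s)}{\Delta(s)-\Delta(x)}=k_s(x)+2\Real\frac{k_s(x)w(s)w(x)}{1-w(s)w(x)}.
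\]
The last fraction is bounded and analytic on $\overline{\mathbb{C}}\setminus E$, since $w(z)=O(z^{-n})$. Hence $Q(k_s)=Q((s-\cdot)^{-1})=\omega'(s)$, by \eqref{qlog}. Integrating in $s$ gives the lemma.
\end{proof}

\begin{lem}\label{periods}
For each $j$, let $\alpha_j,\beta_j\in\{e_j,e_j',\mu_j,c_j\}$. For any $q$, the matrix with entries $K[\alpha_j,\beta_j](\xi_i)$, completed by a column of zeros, can be approximated with error $2^{-q}$ by one in $(p+q)^{O(1)}$-hierarchical form, using $n(p+q)^{O(1)}$ bit operations.
\end{lem}

\begin{proof}
Choose a dyadic point $o_j$ in the middle third of $\Gamma_j$. It suffices to treat $K[o_j,\beta_j]$. The interval of integration has distance at least $\rho/4$ from all of the $\xi_i$, except for at most one index $i^*\in\{j,j+1\}$.

For $i\ne i^*$, apply the graded rule of order $q'=\poly+O(q)$, with $I_0=\Gamma_j$, to the first formula in \eqref{kvalues}. By Lemma \ref{geometry}(1), this approximates $K[o_j,\beta_j](\xi_i)$, with error $2^{\poly-q'/2}$, by a sum
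\begin{equation}\label{cauchysum}
\sum_r\frac{\theta_{jr}}{s_{jr}-\xi_i},
\end{equation}
whose nodes $s_{jr}\in\Gamma_j$ and coefficients $\theta_{jr}$ do not depend on $i$. The nodes have distance at least $2^{-q'}$ from $E$. So Lemma \ref{fmm} computes $\log|\Delta|$ at all of them, and hence computes the coefficients.

For $i=i^*$, use the second formula in \eqref{kvalues}, which shows that the column sums to $\gamma(\beta_j)-\gamma(o_j)$. Here $\gamma$ vanishes at $e_j$ and $e_j'$, and $\gamma(\mu_j)$ is available by Lemma \ref{prepare}. The values $\gamma(o_j)$ and $\gamma(c_j)$ are available from $\log|\Delta|$, as these points have distance at least $\rho/n$ from all $\xi_i$. The sums of \eqref{cauchysum} over $i\ne i^*$ are computed for all $j$ at once by Lemma \ref{fmm}. In this way no narrow band has to be resolved.

So the $j$-th column is given by \eqref{cauchysum}, up to known corrections in rows $j$ and $j+1$. As $\xi_j<s_{jr}<\xi_{j+1}$, Lemma \ref{fmm}(1) factors the off-diagonal blocks.
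\end{proof}

We can now establish Proposition \ref{reduce}.

\begin{proof}[Proof of Proposition \ref{reduce}]
By \eqref{qlog} and the description of $\nu$ in Section \ref{Floquet},
\[
\chi(e^{-tx}\nu)-\chi(\nu_0)=-\frac t2Q(x)+\frac12\sum_{j=1}^{n-1}\big(\sigma_j\omega(\mu_j)+\omega(c_j)\big).
\]
Since $\frac12(\sigma_j+1)\omega(e_j)\in\mathbb{Z}^n$, Lemma \ref{flux} shows that the right side equals $-Q(u^0)$ modulo $\mathbb{Z}^n$, where
\[
u^0(x)=\frac{tx}{2}-\frac12\sum_{j=1}^{n-1}\big(\sigma_jK[e_j,\mu_j](x)+K[e_j,c_j](x)\big).
\]
Let $u=u^0-\sum_jm_jK_j-c$, for any integers $m_j$ and any $c\in\mathbb{R}$. Then $e^{-2u}\nu_0$ has the same character as $e^{-tx}\nu$. By Lemmas \ref{widom} and \ref{flow}(1), its Jacobi matrix is asymptotic to $J(t)$. It remains to choose the $m_j$ and $c$ so that \eqref{ubound} holds.

Let $v$ be the polynomial of degree less than $n$ with $v(\xi_i)=u^0(\xi_i)-C_0L_i$. These values are available by Lemma \ref{periods}, and $|v|\le2^{\poly}$ on $E$ by Lemma \ref{geometry}(3). The gradient estimate for harmonic functions, on the curve at distance $\rho/2$ from each band, gives $|Q(v)|\le2^{\poly}$. By Lemma \ref{flux}, the polynomials $K_1,\dots,K_{n-1},1$ are linearly independent, so they form a basis for those of degree less than $n$. The coefficient of $K_j$ in $v$ is $-\sum_{i\le j}Q_i(v)$. Together with Lemma \ref{geometry}(4), this shows that the coefficient vector of $v$ has norm at most some explicit $R=2^{\poly}$.

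Let $\mathsf{P}$ be the matrix of values of this basis at the $\xi_i$, and let $\mathbf{v}=(v(\xi_i))$. The minimum over $y\in\mathbb{R}^n$ of $16R^2|\mathsf{P}y-\mathbf{v}|^2+|y|^2$ is at most $R^2$. Its minimizer is $(I+X^\T X)^{-1}X^\T(4R\mathbf{v})$, where $X=4R\mathsf{P}$. So Lemmas \ref{periods} and \ref{solve} find a dyadic vector $y$ with $|y|\le2R$ and $|\mathsf{P}y-\mathbf{v}|\le1/2$. Let $m_j$ be a nearest integer to $y_j$ for $j<n$, and let $c=y_n$. By Lemma \ref{geometry}(4),
\[
|u(\xi_i)-C_0L_i|\le\frac12+\frac12\sum_j|K_j(\xi_i)|\le C_0L_i.
\]
This is \eqref{ubound}, and the values $u(\xi_i)$ are available by Lemma \ref{periods}.
\end{proof}

\section{Inversion of the Abel Map}\label{Inversion}

Throughout this section, $u$ is the polynomial from Proposition \ref{reduce}, and we set
\[
\nu_*=e^{-2u}\nu_0,\qquad\varepsilon=2^{-2p}.
\]

\subsection{Proof of Theorem \ref{main}}\label{ProofMain}

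The theorem is a consequence of the next two propositions, which are shown in Sections \ref{Transient} and \ref{Discretization}, respectively.

\begin{prop}\label{transient}
There is an explicit integer $M\le\poly$ such that the entries of $J(\nu_*)$ with indices greater than $Mn$ are within distance $O(\varepsilon)$ of those of $J(t)$, in the sense of $\dd$.
\end{prop}

\begin{prop}\label{discretize}
For any integer $M'\le\poly$, there is a fast algorithm computing a $\poly$-measure $\hat\nu$ on $[-4/5,4/5]$, with $n\cdot\poly$ atoms, such that the leading $M'n\times M'n$ blocks of $J(\hat\nu)$ and $J(\nu_*)$ are at distance $O(\varepsilon)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{prepare} and Proposition \ref{reduce}, and then Proposition \ref{discretize} with $M'=M+2$. Compute $J(\hat\nu)$ with error $\varepsilon$ by Proposition \ref{inverse}, with $p$ replaced by a sufficiently large power of it. Output its entries with indices $Mn+1,\dots,Mn+n$. By Proposition \ref{transient} and the periodicity of $J(t)$, they are within $O(\varepsilon)$ of the entries of $J(t)$ with indices $1,\dots,n$. By Lemma \ref{flow}(2), they are then within $O(2^{-2p})\le2^{-p}$ of the solution with the original initial data. Each step is fast, which proves the theorem.
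\end{proof}

\subsection{Length of the Transient}\label{Transient}

Set $\eta=(\varepsilon\rho/n)^{C_1}$, for a constant $C_1$ that is sufficiently large in terms of $C_0$. Call an index $i$ \emph{narrow} if $d_i\le\eta$, and \emph{wide} otherwise. For narrow $i$, let $O_i$ be the closed disc of radius $\rho/(4n)$ around $\xi_i$. Since $\ell_i(z)=\prod_{l\ne i}\big(1+\frac{z-\xi_i}{\xi_i-\xi_l}\big)$, we have
\begin{equation}\label{local}
|\ell_i(z)-1|\le\frac{2n|z-\xi_i|}{\rho},\qquad|\Delta(z)|\ge\frac{|z-\xi_i|}{2d_i},\qquad\text{for }z\in O_i.
\end{equation}
Recall that each $D_l$ is connected, and that $|\Delta|<2.1$ on it. So \eqref{local} implies that $D_i$ lies within distance $5d_i$ of $\xi_i$, and that the other $D_l$ avoid $O_i$. Therefore,
\begin{equation}\label{indicator}
|\ell_i-\mathbf{1}_{i=l}|\le10nd_i/\rho\quad\text{on }D_l,\qquad\text{for each narrow $i$ and each }l.
\end{equation}
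Let $u^{\mathrm{w}}=\sum_{i\text{ wide}}u_i\ell_i$. By \eqref{ubound} and Lemma \ref{geometry}(3), $|u^{\mathrm{w}}|\le\poly$ on $E$. By the Bernstein--Walsh inequality, the same holds wherever $\gamma\le1$. Together with \eqref{ubound} and \eqref{indicator}, this gives
\begin{equation}\label{usplit}
u=u^{\mathrm{w}}+u_l\mathbf{1}_{l\text{ narrow}}+O(\varepsilon)\quad\text{and}\quad|u-u_l|\le\poly,\qquad\text{on each }D_l.
\end{equation}

We will use the following property of Bernstein--Szeg\H{o} weights. Results of this type are due to Peherstorfer \cite{Peh}; we include the short proof.

\begin{lem}\label{bs}
If a real polynomial $W$ is positive on $E$, then the entries of $J(\nu_0/W)$ with indices greater than $\deg W+n$ are $n$-periodic.
\end{lem}

\begin{proof}
Let $Z=\Delta'W$, which has no zeros on $E$. Let $\pi_k$ be the monic orthogonal polynomials of $\sigma=\nu_0/(2\pi W)$, and set $R_k(z)=\int\pi_k(x)(z-x)^{-1}d\sigma(x)$. Then $R_k\sim h_kz^{-k-1}$ at infinity, and $R_k=\pi_kR_0-q_k$ for a polynomial $q_k$.

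Both $ZR_0$ and $w$ are bounded near $E$, and have the jump $-\mathrm{i}\sgn(\Delta')\sqrt{4-\Delta^2}$ across it. So $Y=ZR_0-w$ is a polynomial. The function $R_0(w^{-1}+Y)=(1+\Delta Y+Y^2)/Z$ is rational, and has no finite poles either on or off $E$; so it is a polynomial too. Hence
\[
P=\pi_kw^{-1}+ZR_k=\pi_k(\Delta+Y)-Zq_k\qquad\text{and}\qquad PR_0-wR_k=\pi_kR_0(w^{-1}+Y)-q_kY
\]
are polynomials. As $wR_k=O(z^{-k-n-1})$, it follows that $P$ is orthogonal to all polynomials of degree less than $k+n$. If $k\ge\deg Z$, then $AP$ is monic of degree $k+n$. So $AP=\pi_{k+n}$, and $R_{k+n}=AwR_k$. The lemma now follows from the recurrence $zR_k=R_{k+1}+b_{k+1}R_k+a_k^2R_{k-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transient}]
Let $r=4C_0+1$, so that $1\le e^{2u_i}\le(8/d_i)^{r-1}$ by \eqref{ubound}. Set
\[
W_1=1+\sum_{i\text{ narrow}}(e^{2u_i}-1)\ell_i^r.
\]
On $B_l$, the terms with $i\ne l$ contribute at most $Cn\eta(n/\rho)^r\le\varepsilon$, by \eqref{indicator}. If $l$ is narrow, then $\ell_l^r=1+O(\varepsilon)$ there. Since $u_l\ge0$, we get $W_1=(1+O(\varepsilon))\exp(2u_l\mathbf{1}_{l\text{ narrow}})$ on $B_l$.

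Since $|u^{\mathrm{w}}|\le\poly$ on $E$, truncating the exponential series gives a polynomial $W_2$ of degree $n\cdot\poly$ with $W_2=(1+O(\varepsilon))e^{2u^{\mathrm{w}}}$ on $E$. By \eqref{usplit}, $W=W_1W_2$ equals $(1+O(\varepsilon))e^{2u}$ on $E$. Lemma \ref{perturb}(1) then gives $\dd(J(\nu_*),J(\nu_0/W))=O(\varepsilon)$. By Lemma \ref{bs}, the second matrix is $n$-periodic beyond the index $Mn$, for some $M\le\poly$. The first is asymptotic to the $n$-periodic matrix $J(t)$. So this periodic tail is within $O(\varepsilon)$ of $J(t)$, and the proposition follows.
\end{proof}

\subsection{Discretization}\label{Discretization}

The restriction of $\nu_*$ to $B_i$ is the image under $x_i$ of the measure
\begin{equation}\label{density}
\sqrt{4-y^2}\;x_i'(y)^2\,e^{-2u(x_i(y))}\,dy\qquad\text{on }(-2,2).
\end{equation}
Set $\Lambda_i=u_i+L_i\in[L_i,3C_0L_i]$. By Lemma \ref{geometry}(2) and \eqref{usplit},
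\begin{equation}\label{size}
2^{-\poly}\le e^{2\Lambda_i}\big|x_i'(y)^2e^{-2u(x_i(y))}\big|\le2^{\poly},\qquad\text{for complex }|y|\le2.
\end{equation}
So a polynomial of unit norm in $L^2(\nu_*)$ may be exponentially large on the narrow bands. The following lemma states that this does not make it large near the other ones.

\begin{lem}\label{growth}
If $f$ is a real polynomial of degree at most $M'n$, with $M'\le\poly$, then
\[
\max_i\Big(e^{-2\Lambda_i}\sup_{D_i}|f|^2\Big)\le2^{\poly}\int f^2d\nu_*.
\]
\end{lem}

\begin{proof}
Normalize $f$ so that $\max_i(e^{-\Lambda_i}\sup_{B_i}|f|)=1$. Let $L=\max_iL_i$, so that $\log L=O(p)$. Define the concave, increasing function
\[
\Phi(s)=s\log(e^2L/s)\quad\text{for }0\le s\le L;\qquad\Phi(s)=L+s\quad\text{for }s\ge L.
\]
For narrow $i$, let $s_i=\Lambda_i/(7C_0)\in[1,3L_i/7]$. Let $\Phi_i$ equal $\Phi$ on $[s_i,\infty)$, and equal its tangent line $s_i+s\log(eL/s_i)$ on $[0,s_i]$. Then $\Phi_i$ is also concave. Define
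\[
V=\Phi_i(\gamma)\quad\text{on }O_i\text{, for each narrow }i;\qquad V=\Phi(\gamma)\quad\text{elsewhere}.
\]
By \eqref{local}, on $\partial O_i$ we have $\gamma\ge\log|\Delta/2|\ge L_i-\log(128n/\rho)\ge L_i/2>s_i$. So the two definitions agree near $\partial O_i$. Thus $V$ is continuous and nonnegative on $\mathbb{C}$, and it is superharmonic off $E$, being locally a concave function of a harmonic one. On a narrow band $B_i$, we have $7C_0V=\Lambda_i$.

For wide $i$ we have $\Lambda_i\le\Lambda$, where $\Lambda=3C_0\log(8/\eta)\le\poly$. Hence the function
\[
\log|f|-M'\gamma-7C_0V-\Lambda
\]
is nonpositive on $E$. It is subharmonic off $E$ and bounded above near infinity, so it is nonpositive everywhere. On $D_i$ we have $\gamma\le1$, and so $7C_0V\le\Lambda_i+7C_0\log(e^2L)$. Therefore,
\begin{equation}\label{supbound}
e^{-\Lambda_i}\sup_{D_i}|f|\le2^{\poly},\qquad\text{for all }i.
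\end{equation}

Now choose $i$ such that $g=e^{-\Lambda_i}f\circ x_i$ has modulus $1$ at some point of $[-2,2]$. By \eqref{supbound} and the Cauchy estimate in $\{|y|<R_0\}$, we have $|g'|\le2^{\poly}$ on $[-2,2]$. So $|g|\ge1/2$ on a subinterval of length $2^{-\poly}$, and \eqref{density} and \eqref{size} give $\int f^2d\nu_*\ge2^{-\poly}$. With \eqref{supbound}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discretize}]
\emph{Step 1: Quadrature.} Apply the graded rule of order $q$ on $(-2,2)$ to \eqref{density}, for each $i$. If its nodes are $y_1,\dots,y_m$, this gives a positive measure $\nu_1$ with the $nm$ atoms $x_i(y_r)$. Let $f$ be a real polynomial of degree less than $M'n$. By Lemma \ref{growth} and \eqref{size}, the integrands for $f^2$ and $(x+2)f^2$ are analytic in $\{|y|<2\}$, and bounded there by $2^{\poly}\int f^2d\nu_*$. So both integrals are reproduced with relative error $2^{\poly-q}$, which is at most $\varepsilon$ for some $q\le\poly$. By Lemma \ref{perturb}(1), it suffices to approximate $J(\nu_1)$.

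\emph{Step 2: The weights.} The atoms of $\nu_1$ are available by Lemma \ref{prepare}. At $x=x_i(y_r)$, we have
\[
\ell_i(x)=\prod_{l\ne i}\frac{x-\xi_l}{\xi_i-\xi_l};\qquad u(x)=u_i\ell_i(x)+y_r\sum_{l\ne i}\frac{u_l}{\Delta'(\xi_l)(x-\xi_l)};
\]
\[
\frac{\Delta'(x)}{\Delta'(\xi_i)}=\ell_i(x)\Big(1+(x-\xi_i)\sum_{l\ne i}\frac{1}{x-\xi_l}\Big).
\]
All differences $x-\xi_l$ and $\xi_i-\xi_l$ with $l\ne i$ are at least $\rho$ in modulus. So these quantities are available, by Lemma \ref{fmm}. The last one is at least $2^{-\poly}$, by Lemma \ref{geometry}(2). Since $x_i'(y_r)=1/\Delta'(x)$, the logarithmic weights of $\nu_1$ are available.

\emph{Step 3: Separating the atoms.} Let $\theta=\varepsilon\rho(nm)^{-5}$, and let $\nu_1^{(i)}$ be the restriction of $\nu_1$ to $B_i$. If $d_i\ge\eta\theta^3$, then its atoms are $2^{-\poly}$-separated, by Lemma \ref{geometry}(2). Otherwise they lie within $5d_i$ of $\xi_i$, and we replace $\nu_1^{(i)}$ as in Lemma \ref{cluster}, with this $\theta$ and with $\delta=\rho/2$. These replacements change the Jacobi matrix by $O(\varepsilon)$ in total.

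To perform them we need the $\log h_r(\nu_1^{(i)})$. By \eqref{local} and the last formula of Step 2, on such a band
\[
|x_i(y_r)-x_i(y_{r'})|=d_i\,|y_r-y_{r'}|\,\big(1+O(nd_i/\rho)\big).
\]
Let $\sigma^{(i)}$ be the measure with atoms $y_1,\dots,y_m$, whose weights are those of $\nu_1^{(i)}$ multiplied by $e^{2\Lambda_i}$. Then \eqref{heine} gives
\[
\log h_r(\nu_1^{(i)})=\log h_r(\sigma^{(i)})-2\Lambda_i+2r\log d_i+O(\theta^2).
\]
By \eqref{size}, the weights of $\sigma^{(i)}$ lie between $2^{-\poly}$ and $2^{\poly}$. So, again by \eqref{heine}, we may round its atoms and weights to $\poly$ bits. Its norms $h_r$ are then ratios of Hankel determinants of size at most $m$, which we compute exactly in $\poly$ bit operations.

The atoms of the resulting measure are $2^{-\poly}$-separated, and we know its logarithmic weights with error $O(\theta^2)$. Rounding it gives a $\poly$-measure $\hat\nu$. By Lemma \ref{perturb}(2), these errors change the Jacobi matrix by $O(\varepsilon)$, which proves the proposition.
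\end{proof}

\appendix

\section{Proofs of Results From Section \ref{Prelim}}\label{Proofs}

\subsection{Perturbations of Measures}

\begin{proof}[Proof of Lemma \ref{perturb}]
In both cases, the relevant norms $h_j$ and $h_j^+$ change by factors $e^{O(\varepsilon)}$. For (1) this follows from their extremal property. For (2) it follows from \eqref{heine}, whose terms are positive. Now apply \eqref{qd}, noting that the two terms in the formula for $b_{k+1}+2$ are positive and at most $3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cluster}]
In \eqref{heine}, replace each atom of $\sigma$ or $\tilde\sigma$ by $\xi$ in its interactions with the atoms of $\nu_1$, and in the factor $x+2$. This changes each term by a factor $\exp(O(m^2N\theta/\delta))$. The cluster then enters only through the sums $\tau_r(\sigma)$ or $\tau_r(\tilde\sigma)$. So, by \eqref{qd}, it suffices to compare these.

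The term of $\tau_r(\tilde\sigma)$ indexed by $\{0,\dots,r-1\}$ equals $\tau_r(\sigma)$. Testing with $(x-\xi)\pi_l$ gives $h_{l+1}(\sigma)\le d^2h_l(\sigma)$. For any $0\le i_0<\dots<i_{r-1}<m$, we also have $\prod_{l'<l}(i_l-i_{l'})\le i_l!$. Hence the term with these indices is at most $\tau_r(\sigma)\prod_l(d/\theta)^{2(i_l-l)}$. Summing gives $1\le\tau_r(\tilde\sigma)/\tau_r(\sigma)\le(1-d^2/\theta^2)^{-m}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{round}]
Normalize $\nu$ to have mass $1$. By \eqref{ends}, its weights are at least $4^{-N}\prod_ja_j^2$, so their logarithms are bounded by $2^{s+Cp}$. If two atoms are closer than $2^{-s-8p}$, then all others are at distance at least $2^{-s-1}$ from them. Apply Lemma \ref{cluster} to each such pair, with $\theta=2^{-s-5p}$ and $\delta=2^{-s-2}$; its norms $h_0$ and $h_1$ are given by \eqref{heine}. Then round all atoms and logarithmic weights to multiples of $2^{-s-12p}$. By Lemmas \ref{cluster} and \ref{perturb}(2), the total error is $O(2^{-2p})$.
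\end{proof}

\subsection{Proof of Lemma \ref{flow}}

\begin{proof}
The entries of $J(e^{-tx}\nu)$ solve \eqref{toda} for $j\ge1$, with $a_0=0$; see \cite{Mos,Ber}. We compare this solution with $J(t)$ by the usual iteration, as in \cite[Section 4.1]{Agg}. Let $G_k(t)$ be the supremum of the differences between their entries with indices at least $k$. Both solutions are bounded by $1$, and they agree at $t=0$. So $G_{k+1}(t)\le C\int_0^tG_k(s)ds$, which gives $G_{k+1}(t)\le2(Ct)^k/k!$. This proves (1). By \eqref{toda}, the two values of $\log a_k(t)$ also differ by at most $\int_0^tG_k(s)ds$. So, for (2), it suffices to compare the half-line solutions started from $J$ and $\tilde J$, at sites $k\le C2^p$.

Let $(a_k(t),b_k(t))$ now denote the half-line solution. Let $\mathcal{D}_k(t)$ be the leading $k\times k$ minor of $e^{t(1-J(\nu))}$, which equals $\tau_k(e^{t(1-x)}\nu)/\tau_k(\nu)$. Then
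\begin{equation}\label{minors}
\frac{a_k(t)^2}{a_k^2}=\frac{\mathcal{D}_{k+1}\mathcal{D}_{k-1}}{\mathcal{D}_k^2},\qquad\partial_t\log\mathcal{D}_k=\sum_{j=1}^k\big(1-b_j(t)\big)\in[0,2k],\qquad\partial_t^2\log\mathcal{D}_k=a_k(t)^2\le1.
\end{equation}
After conjugation by $\mathrm{diag}((-1)^j)$, the tridiagonal matrix $1-J(\nu)$ has nonnegative entries, and so does the generator that it induces on the $k$-th exterior power. Hence the coefficient of $t^m$ in $\mathcal{D}_k$ is a homogeneous polynomial of degree $m$ in the variables $(a_j,1-b_j)$, with nonnegative coefficients. Set $\delta=2^{-10p}$. Passing from $J$ to $\tilde J$ changes these variables by factors in $[e^{-2\delta},e^{2\delta}]$, so
\[
\mathcal{D}_k(e^{-2\delta}t)\le\tilde{\mathcal{D}}_k(t)\le\mathcal{D}_k(e^{2\delta}t).
\]
By \eqref{minors}, $\phi=\log(\tilde{\mathcal{D}}_k/\mathcal{D}_k)$ is then $O(2^{-8p})$ on $[0,2^p+1]$, and $|\phi''|\le1$. So $\phi'=O(2^{-4p})$ on $[0,2^p]$. The first two formulas in \eqref{minors} now give (2).
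\end{proof}

\subsection{Proofs of Results From Section \ref{Tools}}

\begin{proof}[Proof of Lemma \ref{fmm}]
For (1), we may assume that $c=\max x_i<\min y_j$. Sort the $y_j$ into $O(q)$ groups, according to the dyadic size of $y_j-c$. On the group with $y-c\in[r,2r)$, expand $\mathsf{k}(x-y)$ in powers of $(y-y_*)/(r/2)$, where $y_*=c+3r/2$. The coefficients are bounded by $2^{O(q)}$ and decay geometrically, since $|x-y_*|\ge3r/2$. So $O(q)$ terms suffice. For (2), sort all of the points together and split them at the median. Apply (1), at a higher precision $O(q)$, to the interactions across the split, and recurse on the two halves.
\end{proof}

\begin{proof}[Proof of Lemma \ref{solve}]
The products $Xv$ and $X^\T v$ are computed block by block. The vector $(I+X^\T X)^{-1}v$ is the first half of $\mathsf{B}^{-1}(v,0)$, where
\[
\mathsf{B}=\begin{pmatrix}I&-X^\T\\X&I\end{pmatrix}.
\]
For a vertex $\mathcal{I}$ of the tree, let $\mathsf{B}_{\mathcal{I}}$ be the principal submatrix on both copies of its indices. It is the identity plus a skew-symmetric matrix, so $\|\mathsf{B}_{\mathcal{I}}^{-1}\|\le1$. Write $\mathsf{B}_{\mathcal{I}}=\mathsf{B}_0+V_1V_2^\T$, where $\mathsf{B}_0$ is the direct sum over the two children, and the $V_i$ have $O(q)$ columns. To compute $\mathsf{B}_{\mathcal{I}}^{-1}Y$ for a matrix $Y$, compute $(Y_0,V_0)=\mathsf{B}_0^{-1}(Y,V_1)$ by one recursive call on each child, and use
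\[
\mathsf{B}_{\mathcal{I}}^{-1}Y=Y_0-V_0(I+V_2^\T V_0)^{-1}V_2^\T Y_0.
\]
The number of columns never exceeds $O(q^2)$. Since $(I+V_2^\T V_0)^{-1}=I-V_2^\T\mathsf{B}_{\mathcal{I}}^{-1}V_1$, every matrix in this formula has norm $2^{O(q)}$. So rounding errors grow by $2^{O(q)}$ at each of the $O(q)$ levels, and $O(q^2)$ bits of working precision suffice.
\end{proof}

\begin{proof}[Proof of Lemma \ref{secular}]
The polynomial $P$ is the characteristic polynomial of a symmetric arrowhead matrix, which gives the interlacing. On each interval between consecutive points of $\{-1,\mu_1,\dots,\mu_{N-1},1\}$, we have $F'\ge1$. Moreover, $F$ is negative there to the left of the corresponding zero of $P$, and positive to its right. Bisect all of these intervals simultaneously, down to length $2^{-q}$, evaluating $F$ with error $2^{-q}$ by Lemma \ref{fmm}. A sign can be wrong only within $2^{-q}$ of the zero, so this proves (1).

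Within distance $\delta/2$ of $\mu_j$ we have $|F_j'|\le5\delta^{-2}$, which gives the first claim in (2). The zeros of $P$ in $[\mu_j-\rho,\mu_j+\rho]$ solve $(x-\mu_j)F_j(x)=r_j$, and $F_j$ has constant sign there. If $r_j=0$, the only solution is the simple zero $\mu_j$. Otherwise the solutions lie on one side of $\mu_j$, where $F'\ge1$, so there is at most one. By interlacing, this proves (2).

For (3), the numbers $F_j(\mu_j)+b$ are available and do not depend on $b$. There are fewer than $2N$ of them for two lists. So one of the points $b+5l\zeta$, with $0\le l\le2N$, has distance at least $2\zeta$ from their approximations with error $\zeta$. It can be found by sorting.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agg} A. Aggarwal. Asymptotic scattering relation for the Toda lattice. Preprint, arXiv:2503.08018.
\bibitem{AD} S. Ambikasaran and E. Darve. An $O(N\log N)$ fast direct solver for partial hierarchically semi-separable matrices. \emph{J. Sci. Comput.} 57, 2013.
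\bibitem{BKMM} J. Baik, T. Kriecherbauer, K. T.-R. McLaughlin, and P. D. Miller. \emph{Discrete Orthogonal Polynomials: Asymptotics and Applications}. Princeton University Press, 2007.
\bibitem{BaT} C. Ballew and T. Trogdon. A Riemann--Hilbert approach to computing the inverse spectral map for measures supported on disjoint intervals. \emph{Stud. Appl. Math.} 152, 2024.
\bibitem{Ber} Yu. M. Berezanski. The integration of semi-infinite Toda chain by means of inverse spectral problem. \emph{Rep. Math. Phys.} 24, 1986.
\bibitem{BNT} D. Bilman, P. Nabelek, and T. Trogdon. Computation of large-genus solutions of the Korteweg--de Vries equation. \emph{Phys. D} 449, 2023.
\bibitem{BiT} D. Bilman and T. Trogdon. Numerical inverse scattering for the Toda lattice. \emph{Comm. Math. Phys.} 352, 2017.
\bibitem{dBG} C. de Boor and G. H. Golub. The numerically stable reconstruction of a Jacobi matrix from spectral data. \emph{Linear Algebra Appl.} 21, 1978.
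\bibitem{Can} D. G. Cantor. Computing in the Jacobian of a hyperelliptic curve. \emph{Math. Comp.} 48, 1987.
\bibitem{CSZ} J. S. Christiansen, B. Simon, and M. Zinchenko. Finite gap Jacobi matrices, II. The Szeg\H{o} class. \emph{Constr. Approx.} 33, 2011.
\bibitem{Cup} J. J. M. Cuppen. A divide and conquer method for the symmetric tridiagonal eigenproblem. \emph{Numer. Math.} 36, 1981.
\bibitem{DT} E. Date and S. Tanaka. Analogue of inverse scattering theory for the discrete Hill's equation and exact solutions for the periodic Toda lattice. \emph{Progr. Theoret. Phys.} 55, 1976.
\bibitem{DHB} B. Deconinck, M. Heil, A. Bobenko, M. van Hoeij, and M. Schmies. Computing Riemann theta functions. \emph{Math. Comp.} 73, 2004.
\bibitem{EK} N. D. Elkies and J. Kieffer. Fast evaluation of Riemann theta functions in any dimension. Preprint, 2025.
\bibitem{Fla} H. Flaschka. The Toda lattice. II. Existence of integrals. \emph{Phys. Rev. B} 9, 1974.
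\bibitem{GH} W. B. Gragg and W. J. Harrod. The numerically stable reconstruction of Jacobi matrices from spectral data. \emph{Numer. Math.} 44, 1984.
\bibitem{GR} L. Greengard and V. Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.} 73, 1987.
\bibitem{GE} M. Gu and S. C. Eisenstat. A divide-and-conquer algorithm for the symmetric tridiagonal eigenproblem. \emph{SIAM J. Matrix Anal. Appl.} 16, 1995.
\bibitem{KvM} M. Kac and P. van Moerbeke. A complete solution of the periodic Toda problem. \emph{Proc. Nat. Acad. Sci. U.S.A.} 72, 1975.
\bibitem{Man} S. V. Manakov. Complete integrability and stochastization of discrete dynamical systems. \emph{Soviet Phys. JETP} 40, 1975.
\bibitem{Mos} J. Moser. Finitely many mass points on the line under the influence of an exponential potential. In \emph{Lecture Notes in Phys.} 38, Springer, 1975.
\bibitem{Osw} P. Oswald. Multilevel norms for $H^{-1/2}$. \emph{Computing} 61, 1998.
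\bibitem{Peh} F. Peherstorfer. On Bernstein--Szeg\H{o} orthogonal polynomials on several intervals. II. \emph{J. Approx. Theory} 64, 1991.
\bibitem{PY} F. Peherstorfer and P. Yuditskii. Asymptotic behavior of polynomials orthonormal on a homogeneous set. \emph{J. Anal. Math.} 89, 2003.
\bibitem{Rak} E. A. Rakhmanov. Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable. \emph{Sb. Math.} 187, 1996.
\bibitem{RV} R. Robert and V. Vargas. Gaussian multiplicative chaos revisited. \emph{Ann. Probab.} 38, 2010.
\bibitem{Sim} B. Simon. \emph{Szeg\H{o}'s Theorem and Its Descendants}. Princeton University Press, 2011.
\bibitem{Sob} A. Sobczyk. Deterministic complexity analysis of Hermitian eigenproblems. In \emph{Proceedings of ICALP}, 2025. arXiv:2410.21550.
\bibitem{Tes} G. Teschl. \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}. American Mathematical Society, 2000.
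\bibitem{Toda} M. Toda. Vibration of a chain with nonlinear interaction. \emph{J. Phys. Soc. Japan} 22, 1967.
\bibitem{Wid} H. Widom. Extremal polynomials associated with a system of curves in the complex plane. \emph{Adv. Math.} 3, 1969.
\bibitem{ZN} W. Zhu and P. Nie. A deterministic algorithm for eigenvalue separation in tridiagonal matrices. Preprint, arXiv:2611.21055.

\end{thebibliography}

\end{document}
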